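\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ul}{\underline}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
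\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\begin{document}

\title[An exact integral representation]{An exact integral representation for triple\\ and higher tensor product $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Getz, Gu, Hsu and Leslie introduced zeta integrals whose unramified factors agree to first order with a triple product $L$-function times known $L$-functions. They conjectured that the agreement becomes exact for a suitable basic function, supported on integral points and dominated by a Harish-Chandra function. We construct such a function for all ranks $r_1,r_2,r_3\geq 3$. We also extend the integrals, and the exact identity, to tensor products of any larger number of factors. The support property comes from two classical theorems on Kronecker coefficients. The conjectured bound turns out to be attainable for three factors and for no larger number.
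\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a number field. Fix $J\geq 3$ and integers $r_1,\dots,r_J\geq 3$, and put $\GL_{\ul r}:=\prod_i\GL_{r_i}$. To a cuspidal automorphic representation $\pi=\otimes_i\pi_i$ of $\GL_{\ul r}(\A_F)$ one attaches the Langlands $L$-function
$$
L(s,\pi,\otimes^J)=L(s,\pi_1\times\dots\times\pi_J)
$$
of degree $r_1\cdots r_J$. The case $J=3$ is the triple product $L$-function. Its expected analytic properties are the input that the converse theorem \cite{CPS} requires in order to produce tensor products of automorphic representations.

\subsection{The problem}

Garrett \cite{Garrett} found an integral representation of the triple product $L$-function for three copies of $\GL_2$; see also \cite{PSR}. For $J=3$ and $r_i\geq 3$, Getz, Gu, Hsu and Leslie \cite{GGHL} built zeta integrals from theta series on an affine variety $X$ and proved that they are Eulerian. Their unramified computation uses a na\"ive basic function. For tempered representations it gives the expected product of $L$-factors up to a factor $1+O(q^{-1-\varepsilon})$ \cite[Theorem 1.2, Corollary 1.3]{GGHL}. Globally this leaves an unidentified Euler product.

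The existence of a true basic function is part of \cite[Conjecture 4.9]{GGHL}. Besides invariance under a conjectural Fourier transform, three things are asked of it. It should be supported on the integral points of $X$, it should obey the bound (4) of \cite[\S4.5]{GGHL}, and its zeta integral should be exactly the expected product, which is condition (8) of \cite[\S7]{GGHL}. We construct a function with these three properties. We work throughout with $J$ factors, which also answers the request in \cite[\S1.1]{GGHL} for a generalization of the construction.

\subsection{The integral representation}

Put $p_i:=r_i-2$ and
$$
H:=\GL_2^J\times\GG_m,\qquad G:=\GL_{\ul r}\times\GL_{\ul p}\times H.
$$
Elements of $G$ are written $g=(g^{(1)},g',h,\tau)$. In \S\ref{sec:groups} we define an affine $G$-variety $X=X_{\ul r}\times Y$ with open orbit $X^\circ=X^\circ_{\ul r}\times Y^\circ$ and base point $x_0$. We also define a Hermitian line bundle $\mathcal H$ over the local and adelic points of $X^\circ$, and a unitarily normalized action $\mathcal R_u$ on its sections. For $J=3$ these are the objects of \cite{GGHL}.

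For $(\ul s,s)\in\CC^J\times\CC$ set
$$
u:=\sum_is_i-s,\qquad C_i:=\frac{2s_i-u}{p_i},\qquad
\eta_{\ul s,s}(g):=|\tau|^{u}\prod_i|\det h_i|^{u-s_i}|\det g_i'|^{C_i}.
$$
We work in the cone
\begin{align}\label{cone}
\re s>A_0,\qquad \re\Big(s_i-\frac sJ\Big)>A_0,\qquad \re\Big(C_i-\frac{s}{J(r_i-1)}\Big)>A_0
\end{align}
with $A_0$ large. It contains the point $s_1=\dots=s_J=\sigma$, $s=(J-\tfrac12)\sigma$ for large $\sigma$.

Let $\pi'=\otimes_i\pi_i'$ be a cuspidal automorphic representation of $\GL_{\ul p}(\A_F)$. We assume that the central characters $\omega,\omega'$ of $\pi,\pi'$ are trivial on $\RR_{>0}^J$ and satisfy $\omega\omega'=1$. Locally and globally we write
$$
\mathcal L(\pi,\pi',\ul s,s):=L(s+\tfrac12,\pi^\vee,\otimes^J)\prod_{i=1}^JL(C_i+\tfrac12,\pi_i\times\pi_i')L(s_i+\tfrac12,\pi_i^\vee).
$$
Let $G(\A_F)'$ be the subgroup on which $|\det h_i|=1$ for all $i$. For smooth $\varphi\in\pi$, $\varphi'\in\pi'$ and a section $f$, define
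$$
Z(\varphi,\varphi',f,\ul s,s):=\int_{G(F)\backslash G(\A_F)'}\sum_{x\in X^\circ(F)}\mathcal R_u(g)f(x)\,\varphi(g^{(1)})\varphi'(g')\eta_{\ul s,s}(g)\,dg.
$$

Fix a nontrivial character $\psi$ of $F\backslash\A_F$. Let $S$ be a finite set of places, containing the infinite ones, outside which $\pi,\pi',\psi$ are unramified. Suppose that the Whittaker functions factor as $W^\varphi_\psi=\prod_vW_v$ and $W^{\varphi'}_{\overline\psi}=\prod_vW'_v$, where $W_v,W_v'$ are spherical and equal to $1$ at the identity for $v\notin S$. The local integrals $Z(W_v,W_v',f_v,\ul s,s)$ are defined in \eqref{loc:zeta}.

\begin{thm}\label{thm:global}
Let $f=\otimes_vf_v$, where $f_v\in C_c^\infty(X^\circ(F_v),\mathcal H)$ for $v\in S$, and $f_v$ is the section $b$ of Theorem \ref{thm:local} for $v\notin S$. If $A_0$ is large in terms of $\pi,\pi'$ and $S$, then $Z(\varphi,\varphi',f,\ul s,s)$ converges absolutely in the cone \eqref{cone}, and
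$$
Z(\varphi,\varphi',f,\ul s,s)=c_0\,\mathcal L^S(\pi,\pi',\ul s,s)\prod_{v\in S}Z(W_v,W_v',f_v,\ul s,s).
$$
Here $c_0>0$ depends only on the choice of measures. At any given point of the cone, the data can be chosen so that the factors at $v\in S$ are nonzero.
\end{thm}

No temperedness assumption is made.

\subsection{Local integrals}

Now let $F$ be a non-Archimedean local field of characteristic zero, with ring of integers $\OO$ and residue field of order $q$, and let $\psi$ be unramified. In \S\ref{ssec:coord} we attach to each $x\in X(\OO)\cap X^\circ(F)$ an integer $\hgt(x)\geq0$, which measures contact with the boundary and vanishes exactly on $x_0G(\OO)$. We also recall there the Harish-Chandra function $\Xi$ of \cite{GGHL}, whose definition makes sense for every $J$.

\begin{thm}\label{thm:local}
There is a $G(\OO)$-invariant section $b$ of $\mathcal H$, given explicitly by \eqref{b:def}, with the following properties. The constant $A$ depends only on $\ul r$.
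\begin{enumerate}
\item[(a)] The section $b$ is supported in $X(\OO)$ and is square integrable. One has $b(x_0)=1$ and $|b|\leq q^{A\hgt}$.
\item[(b)] Let $\pi,\pi'$ be generic unitary unramified representations with $\omega\omega'=1$, and let $W,W'$ be their normalized spherical Whittaker functions. In the cone \eqref{cone}, with $A_0$ large in terms of $\ul r$,
$$
Z(W,W',b,\ul s,s)=\mathcal L(\pi,\pi',\ul s,s).
$$
\item[(c)] If $J=3$, then $|b|\leq A\,q^{-\hgt/40}\,\Xi$.
\end{enumerate}
\end{thm}

Part (b) is condition (8) of \cite{GGHL}. A log norm $\sigma$ on $X^\circ(F)$, normalized to be $1$ on $x_0G(\OO)$, is $O(1+\hgt\cdot\log q)$ on $X(\OO)$. So (a) and (c) give $|b|\sigma^d\leq\Xi\one_{X(\OO)}$ once $q$ is large in terms of $d$, and they give the same bound up to a constant for every $q$. This is what condition (4) requires of $b$.

The next result shows that part of our construction is forced, and that the restriction to $J=3$ in (c) is necessary.

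\begin{thm}\label{thm:rigid}
Let $f$ be a $G(\OO)$-invariant section supported in $X(\OO)$, with $|f|\ll q^{A'\hgt}$ for some $A'$. Suppose that $f$ satisfies the identity in {\rm(b)} for all tempered $\pi,\pi'$ and for $A_0$ large. Then $f=b$ on $X_{\ul r}^\circ(\OO)\times Y^\circ(F)$. If $J\geq4$, there is a point $x$ with $\hgt(x)=4J-4$ and $|f(x)|\geq\Xi(x)$.
\end{thm}

\begin{rem}
We do not construct a Fourier transform, and we neither prove nor disprove the Poisson summation formula of \cite[Conjecture 4.9]{GGHL}. In particular we obtain no new analytic continuation of $L$-functions. We make no uniqueness claim beyond Theorem \ref{thm:rigid}, so a function fixed by a Fourier transform could differ from $b$ elsewhere.
\end{rem}

\subsection{The method}

On a reductive group, a function representing a given $L$-factor is obtained by inverting the Satake isomorphism, and the monoid that supports it is built from the representation of the dual group \cite{BK}; compare \cite{Sak} for spherical varieties. Here the variety is prescribed, so the difficulty lies in the support and the size of $b$.

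We expand $\mathcal L$ in Schur polynomials. The coefficients are sums of Kronecker coefficients. The relation $\omega\omega'=1$ allows each term to be produced at many different points of $X^\circ(F)$, and the Murnaghan--Littlewood inequality shows that some of these points are integral in all coordinates but one. The remaining coordinate is Fourier dual to the exponent of $q^{-s}$. Integrality in that coordinate amounts to certain sequences of coefficients becoming constant early enough, and this is Murnaghan's stability theorem.

The closest earlier work is \cite{GGH}, which constructs a basic function and a Fourier transform on the fibers of $X$ attached to a single factor $\GL_{r_i}$. In \S\ref{ssec:single} we need a family of functions on those fibers, indexed by partitions. The global part of this paper follows the plan of \cite[\S\S8--9]{GGHL}, and for $J=3$ the cone \eqref{cone} is theirs. We give complete proofs, since $J$ is arbitrary here.

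\subsection{Outline}

The geometry is set up in \S\ref{sec:groups}, and the local integrals are put in coordinates and bounded in \S\ref{sec:local}. Theorems \ref{thm:local} and \ref{thm:rigid} are proved in \S\ref{sec:unr}. Global convergence is treated in \S\ref{sec:conv}, and the proof of Theorem \ref{thm:global} is completed in \S\ref{sec:unfold}.

\section{Groups and affine $\Psi$-bundles}\label{sec:groups}

An underlined subscript indicates a product over $1\leq i\leq J$, and we drop $i$ when discussing one factor. For a tuple $k$ of integers, $|k|$ is the sum of its entries. For real $t$ we put $t^+:=\max(t,0)$. Vectors are rows, and $\ee_1,\ee_2,\dots$ is the standard basis. We write $B_n$, $U_n$, $\mathcal P_n$ for the upper triangular Borel subgroup of $\GL_n$, its unipotent radical, and the stabilizer of $\ee_n$.

Let $P\leq\GL_r$ be the standard parabolic subgroup of type $(p,2)$. Its unipotent radical $N_{p,2}$ consists of the matrices $\mathsf n(z):=\begin{psmatrix}I_p&z\\&I_2\end{psmatrix}$, and $\delta_P(\diag(a,d))=|\det a|^2|\det d|^{-p}$. We put $\mathsf u(y):=\begin{psmatrix}1&y\\&1\end{psmatrix}$.

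\subsection{The space $X$}

Let $X_r^\circ:=N_{p,2}\backslash\GL_r$. We embed it in an affine space using $\det^{\pm1}$, the entries of the last two rows, and the $3\times3$ minors involving both of these rows. Let $X_r$ be its closure. Put $V:=(\GG_a^2)^{\otimes J}$. The group $G$ acts on $X_{\ul r}\times M_{2,\ul p}\times V$ on the right by
\begin{align}\label{action}
(g_0,m,\vv)\,g:=\big(\diag(g',h)^{-1}g_0g^{(1)},\ h^{-1}mg',\ \tau\,\vv(h_1\otimes\dots\otimes h_J)\big).
\end{align}
For $\xi\in\GG_a^p$ put $m(\xi):=\begin{psmatrix}\xi\\0\end{psmatrix}$. For $c\in\GG_a^J$ and $w\in\GG_a$ put
$$
(c;w):=w\,\ee_2^{\otimes J}+\sum_ic_i\,\ee_2^{\otimes(i-1)}\otimes\ee_1\otimes\ee_2^{\otimes(J-i)}.
$$
Let $x_0:=(I,m(\ee_{\ul p}),(1,\dots,1;0))$. Its orbit is $X^\circ=X^\circ_{\ul r}\times Y^\circ$, and the closure of the orbit is $X=X_{\ul r}\times Y$. A point of $X$ is integral if all of its coordinates are.

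If $h_i=\mathsf u(y_i)\diag(\lambda_i,\mu_i)$, then $g$ sends $m(\xi_i)$ to $m(\lambda_i^{-1}\xi_ig_i')$, and
\begin{align}\label{Baction}
(c;w)\longmapsto\tau\mu_1\cdots\mu_J\Big((c_i\lambda_i/\mu_i)_i\,;\ w+\sum_ic_iy_i\Big).
\end{align}
The column spaces of the $m_i$ define an equivariant map $X^\circ\to(\mathbb P^1)^J$. Its fiber $\Sigma$ through $x_0$ therefore consists of the points $(g_0,m(\xi),(c;w))$ with all $\xi_i$ and $c_i$ nonzero. It follows that $G(F)$ is transitive on $X^\circ(F)$ for any field $F$ of characteristic zero. It also follows that $G_{x_0}=\widetilde ZMN$, where
\begin{align*}
\widetilde Z&:=\{(zI_{\ul r},zI_{\ul p},zI_2,(z_1\cdots z_J)^{-1}):z\in\GG_m^J\},\\
M&:=\{(\diag(\gamma,1,\lambda^{-1}),\gamma,\diag(1,\lambda^{-1}),\lambda^{J-1}):\gamma\in\mathcal P_{\ul p},\ \lambda\in\GG_m\},\\
N&:=\{(\mathsf n(z)\diag(I_{\ul p},\mathsf u(y)),I_{\ul p},\mathsf u(y),1):y_1+\dots+y_J=0\}.
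\end{align*}
We regard $U_{\ul p}$ as a subgroup of $M$. The character $\eta_{\ul s,s}$ is trivial on $\widetilde Z$.

\subsection{Sections}

Let $F$ be a local field. A section of $\mathcal H$ is a function $f$ on $\GL_{\ul r}(F)\times Y^\circ(F)$ such that
$$
f(\mathsf n(z)g_0,m,\vv)=\overline\psi\Big(\sum_i\mathrm{tr}(m_iz_i)\Big)f(g_0,m,\vv).
$$
Put
$$
\theta:=\frac{J-1-\frac12\sum_ip_i}{J-2},\qquad \varepsilon_i:=1-\frac{p_i}4-\frac\theta2,\qquad |c|^{\ul\varepsilon}:=\prod_i|c_i|^{\varepsilon_i},
$$
and define
\begin{align}\label{Ru}
\mathcal R_u(g)f(x):=|\tau|^\theta\prod_i|\det g_i'|^{3/2}|\det h_i|^{\theta/2-3p_i/4}\,f(xg).
\end{align}
The same definitions apply over the adeles.

This action is unitary for the measure that equals $|c|^{-2\ul\varepsilon}dg_0\,d\xi\,dc\,dw$ on $\Sigma$ and is invariant under a maximal compact subgroup of $H(F)$. Indeed, an element as in \eqref{Baction} scales $dg_0$ by $\delta_P(\diag(g',h))$. It scales $d\xi\,dc\,dw$, together with the tangent space of $(\mathbb P^1)^J$, by
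$$
|\tau\mu_1\cdots\mu_J|^{J+1}\prod_i|\det g_i'||\lambda_i|^{-p_i}|\lambda_i/\mu_i|^2.
$$
After the change in $|c|^{-2\ul\varepsilon}$ is included, the total is the square of the character in \eqref{Ru}.

\subsection{Coordinates in the unramified setting}\label{ssec:coord}

Let $F$ be non-Archimedean with uniformizer $\varpi$, and let $\psi$ be unramified. Put $K:=G(\OO)$ and $K_n:=\GL_n(\OO)$. All Haar measures give volume $1$ to integral points. On $F^p$ we use the maximum norm $\norm\xi=q^{-\ord\xi}$.

By the Iwasawa decomposition, every point of $X^\circ(F)$ is a $K$-translate of a \textbf{standard point}
\begin{align}\label{standard}
x=(\diag(a,d),m(\xi),(c;w)),\qquad d_i=\mathsf u(y_i)\diag(\varpi^{t_{i1}},\varpi^{t_{i2}}),\quad t_i\in\ZZ^2.
\end{align}
This point lies in $X(\OO)$ if and only if $\xi,c,w$ are integral and, in each factor,
\begin{align}\label{integral}
t_1,t_2\geq0,\qquad y\in\varpi^{-t_2}\OO,\qquad \varpi^{|t|}a\in M_p(\OO),\qquad\ord\det a=-|t|.
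\end{align}
On such points, and on their $K$-translates, we put
$$
\hgt(x):=\sum_i(|t_i|+\ord\xi_i+\ord c_i).
$$

Let $\Xi_n$ be Harish-Chandra's function on $\GL_n(F)$, with $\Xi_0:=1$. The group $K_p\times K_p$ acts on pairs $(a,\xi)$ by $(a,\xi)\mapsto(k_1^{-1}ak_2,\xi k_1)$. Let $\Xi'$ be the invariant function determined by
$$
\Xi'\left(z\begin{psmatrix}a_0&*\\&1\end{psmatrix},z'\ee_p\right):=\Big(|\det a_0|^{1/2}\,\Xi_{p-1}(a_0)\,\Xi_p\begin{psmatrix}a_0&*\\&1\end{psmatrix}\Big)^{1/2}\qquad(z,z'\in F^\times).
$$
On $X(\OO)$, which is the only place we need it, $\Xi$ is the $K$-invariant function
\begin{align}\label{Xi}
\Xi(x):=\prod_i|c_i|^{\varepsilon_i-1/2}\,\delta_P^{1/2}(\diag(a_i,d_i))\,\norm{\xi_i}^{-p_i/2}\,\Xi'(a_i,\xi_i)\,q^{(t_{i2}-t_{i1})/4}\,\Xi_2(d_i)^{1/2}.
\end{align}

We describe a $K$-invariant section $f$ by the functions $f_t$ defined at standard points by
\begin{align}\label{ft}
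f(x)=|c|^{\ul\varepsilon}\prod_i\delta_P^{1/2}(\diag(a_i,d_i))\,q^{(t_{i2}-t_{i1})/2}\cdot f_t(a,\xi,y,c,w).
\end{align}
In one factor, call a family $\phi=(\phi_t(a,\xi,y))_{t\in\ZZ^2}$ \textbf{admissible} if each $\phi_t$ has the following three properties:
\begin{itemize}
\item it is invariant under $K_p\times K_p$;
\item it is invariant under multiplying $y$ by a unit and under translating $y$ by $\OO+\varpi^{t_1-t_2}\OO$;
\item it vanishes unless $\xi a\in\varpi^{t_1}\OO^p$.
\end{itemize}

\begin{lem}\label{lem:section}
Let $\phi_1,\dots,\phi_J$ be admissible families, and let $\Phi(c,w)$ be invariant under the transformations \eqref{Baction} that come from $K$. Then there is a unique $K$-invariant section $f$ with $f_t=\Phi(c,w)\prod_i\phi_{i,t_i}(a_i,\xi_i,y_i)$.
\end{lem}

\begin{proof}
We have $\diag(a,d)\mathsf n(z)=\mathsf n(azd^{-1})\diag(a,d)$ and $\mathrm{tr}(m(\xi)azd^{-1})=\varpi^{-t_1}\xi az_1$, where $z_1$ is the first column of $z$. So the third property gives compatibility with right translation by $N_{p,2}(\OO)$. The first two give compatibility with right translation by $K_p\times K_2$, and invariance under the action \eqref{action} of $K_p\times B_2(\OO)$. Thus \eqref{ft} defines a section over $\Sigma(F)$ that is invariant under the stabilizer of $\Sigma$ in $K$. It extends uniquely because $K$ is transitive on $\mathbb P^1(F)^J$.
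\end{proof}

\subsection{The case $J=3$}

The group $H^e$ of \cite{GGHL} is isomorphic to $H$ through the map $(z,h)\mapsto(zh,(z_1z_2z_3\det h_1)^{-1})$, and their similitude character becomes $\tau^2\prod_i\det h_i$. Their matrices $m$ are the transposes of ours, up to a fixed diagonal matrix, and their vector $v_0$ is $(1,1,1;0)$. With these identifications, $X$, $\mathcal R_u$, $\eta_{\ul s,s}$ and \eqref{Xi} agree with the definitions of \cite[\S\S3--5]{GGHL}. Here $\varepsilon_i=(p_1+p_2+p_3-p_i)/4$, so $|c|^{\ul\varepsilon}$ is the factor $\mathrm{Pl}^{\ul{(r-2)/4}}$ in their na\"ive basic function. We put $\overline\psi$ in the definition of $\mathcal H$ so that sections pair with $\psi$-Whittaker functions. The two sign conventions are exchanged by $m\mapsto-m$.

\section{The local integrals}\label{sec:local}

Let $F$ be a local field of characteristic zero. Let $\pi,\pi'$ be generic irreducible unitary representations with $\omega\omega'=1$. For $W\in\mathcal W(\pi,\psi)$ and $W'\in\mathcal W(\pi',\overline\psi)$, define
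\begin{align}\label{loc:zeta}
Z(W,W',f,\ul s,s):=\int_{(\widetilde ZU_{\ul p}N)(F)\backslash G(F)}W(g^{(1)})W'(g')\,\mathcal R_u(g)f(x_0)\,\eta_{\ul s,s}(g)\,dg.
\end{align}

\subsection{Compactly supported sections}

\begin{lem}\label{lem:ram}
Let $f\in C_c^\infty(X^\circ(F),\mathcal H)$, and let $A_0$ be large in terms of $\pi,\pi'$. Then \eqref{loc:zeta} converges absolutely in the cone \eqref{cone}, even with $W'$ replaced by $\max(1,|W'|)$. At any given point of the cone it is nonzero for some $W,W',f$.
\end{lem}

\begin{proof}
The functions $g\mapsto\mathcal R_u(g)f(x_0)$ are exactly the averages of functions $\Phi\in C_c^\infty(G(F))$ over $G_{x_0}(F)$ against a fixed quasi-character. Hence \eqref{loc:zeta} equals $\int_{G(F)}\Phi(g)\Pi(g)\,dg$, where
$$
\Pi(g):=\int_{U_{\ul p}(F)\backslash M(F)}(W\otimes W')(mg)\,\eta_{\ul s,s}(mg)\chi(m)\,dm
$$
for a fixed positive character $\chi$. On $M(F)$ we have $\eta_{\ul s,s}=|\lambda|^s\prod_i|\det\gamma_i|^{C_i}$. A Whittaker function is bounded by a gauge, that is, by a Schwartz function of the simple roots times a negative power of their product, the power depending only on the representation (\cite[\S2]{JPSS1}, \cite[\S3]{Jac1}). So $\Pi(g)$ converges absolutely and locally uniformly once $\re s$ and the $\re C_i$ are large. The same holds with $\max(1,|W'|)$.

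The restrictions of $\mathcal W(\pi_i,\psi)$ to $\GL_{r_i-1}(F)$ include all smooth $\psi$-equivariant functions of compact support modulo $U_{r_i-1}(F)$ (\cite[(2.2)]{JPSS2}, \cite[Proposition 5]{Jac2}). Choose $W'$ with $W'(I)\neq0$, and choose $W$ whose restriction is a bump function near $I$. Then $\Pi(I)\neq0$, and we take $\Phi$ concentrated near $I$.
\end{proof}

\subsection{Unramified data}

For the rest of this section and in \S\ref{sec:unr} we are in the setting of \S\ref{ssec:coord}, and $W,W'$ are normalized spherical vectors. Let $\alpha_i,\alpha_i'$ be the Satake parameters of $\pi_i,\pi_i'$, and put
$$
T:=q^{-s-1/2},\qquad T_i:=q^{-s_i-1/2},\qquad\beta_i:=q^{-C_i-1/2}\alpha_i'.
$$
Since $\omega\omega'=1$ and $p_iC_i=s+s_i-\sum_{i'\neq i}s_{i'}$, we have
\begin{align}\label{relation}
q^{p_i/2}\det\alpha_i\det\beta_i=q^{-p_iC_i}=q^{(3-J)/2}\,TT_i\prod_{i'\neq i}T_{i'}^{-1}.
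\end{align}

For $\mu\in\ZZ^n$ let $\Sch_\mu$ be the Schur Laurent polynomial, taken to be zero unless $\mu_1\geq\dots\geq\mu_n$. Shintani's formula \cite{Shintani} states that $W(\varpi^\mu)=\delta_{B_r}^{1/2}(\varpi^\mu)\Sch_\mu(\alpha)$. For $e_1,e_2\in\ZZ$ define a Whittaker function on $\GL_p(F)$ by
$$
W_{e_1,e_2}(a):=q^{(e_1-e_2)/2}(\delta_P^{-1/2}W)(\diag(a,\varpi^{e_1},\varpi^{e_2})).
$$
Then $W_{e_1,e_2}(\varpi^\mu)=\delta_{B_p}^{1/2}(\varpi^\mu)\Sch_{(\mu,e_1,e_2)}(\alpha)$. In particular $W_{e_1,e_2}(a)=0$ unless $e_1\geq e_2$ and $\ee_pa\in\varpi^{e_1}\OO^p$.

\begin{lem}\label{lem:formula}
Let $f$ be $K$-invariant, and suppose that \eqref{loc:zeta} converges absolutely. Then \eqref{loc:zeta} equals
\begin{multline*}
\sum_{\ell\in\ZZ}\sum_{k\in\ZZ^J}\sum_tT^\ell\prod_iT_i^{k_i}\int_{U_{\ul p}(F)\backslash\GL_{\ul p}(F)}\int_{\GL_{\ul p}(F)}\widehat f_t(a,\ee_{\ul p}g',k,\ell)\\
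\times\prod_iW_{t_{i1},t_{i2}-\ell-k_i}(g_i'a_i)W'(g_i')|\det g_i'|^{C_i+1/2}\,da\,dg',
\end{multline*}
where
$$
\widehat f_t(a,\xi,k,\ell):=\int_{F^J\times F}f_t(a,\xi,y,\varpi^k,w)\,\psi\Big(\varpi^\ell\big(w+\sum_i\varpi^{k_i}y_i\big)\Big)\,dy\,dw.
$$
\end{lem}

\begin{proof}
By the Iwasawa decomposition we may take
$$
h_i=\mathsf u(y_i')\diag(1,\varpi^{-\ell-k_i}),\qquad\tau=\varpi^{(J-1)\ell+|k|},\qquad g^{(1)}=\diag(g',h)\diag(a,d),
$$
with $d$ as in \eqref{standard}. Modulo $N$ only the sum $\sum_iy_i'$ matters, and we write it as $\varpi^\ell w$. The measure is
$$
q^{(J-1)\ell+|k|}\,\delta_P^{-1}(g^{(1)})\prod_iq^{t_{i1}-t_{i2}}\;da\,dy\,dw\,dg'.
$$
By \eqref{Baction}, $x_0g$ is the standard point with $\xi=\ee_{\ul p}g'$ and $c=\varpi^k$. From the definitions,
\begin{align*}
\mathcal R_u(g)f(x_0)&=q^{-(J-1)\ell/2-|k|}\,\delta_P^{1/2}(g^{(1)})\prod_i|\det g_i'|^{1/2}q^{(t_{i2}-t_{i1})/2}\cdot f_t(a,\xi,y,c,w),\\
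W(g^{(1)})&=\psi\Big(\varpi^\ell\big(w+\sum_i\varpi^{k_i}y_i\big)\Big)\delta_P^{1/2}(g^{(1)})\prod_iq^{(t_{i2}-t_{i1}-\ell-k_i)/2}W_{t_{i1},t_{i2}-\ell-k_i}(g_i'a_i),\\
\eta_{\ul s,s}(g)&=q^{-s\ell}\prod_iq^{-s_ik_i}|\det g_i'|^{C_i}.
\end{align*}
Multiplying these expressions gives the lemma.
\end{proof}

\begin{lem}\label{lem:unr:conv}
Let $f$ be $K$-invariant and supported in $X(\OO)$, with $|f|\leq q^{A\hgt}$. Let $A_0$ be large in terms of $A$ and $\ul r$. Then in the cone \eqref{cone} the integral of the absolute value of the integrand in \eqref{loc:zeta} is at most $1+q^{-2}$, even with $W'$ replaced by $\max(1,|W'|)$.
\end{lem}

\begin{proof}
Use the coordinates of the preceding proof, with $g_i'=\varpi^{\mu_i'}$ and $g_i'a_i\in U_{p_i}(F)\varpi^{\mu_i}K_{p_i}$. Where the integrand is nonzero, \eqref{integral} holds, $k_i\geq0$, and $(\mu_i,t_{i1},t_{i2}-\ell-k_i)$ is dominant. Hence
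$$
|\mu_i'|=|\mu_i|+|t_i|\geq(r_i-1)t_{i1}+t_{i2},\qquad\ell_i:=\ell+k_i+\frac{|\mu_i'|}{r_i-1}\geq0.
$$
Put $D:=\sum_i(\ell_i+k_i+|\mu_i'|)$. Then $\ell$, $\hgt(x_0g)$ and all entries of $k,t,\mu,\mu'$ are $O(D)$. Moreover
$$
s\ell+\sum_i(s_ik_i+C_i|\mu_i'|)=\sum_i\Big(\frac sJ\,\ell_i+\Big(s_i-\frac sJ\Big)k_i+\Big(C_i-\frac s{J(r_i-1)}\Big)|\mu_i'|\Big),
$$
so $|\eta_{\ul s,s}(g)|\leq q^{-A_0D/J}$.

The set $D=0$ contributes at most $1$, and elsewhere $D\geq1$. The Satake parameters have absolute values between $q^{-1/2}$ and $q^{1/2}$ \cite[Corollary 2.5]{JS}. So on the set $D\leq n$, with $n\geq1$, all the other factors of the integrand are at most $q^{O(n)}$. By \eqref{integral} the same bound holds for the measure of this set. Summing over $n$ proves the lemma.
\end{proof}

\section{The unramified computation}\label{sec:unr}

In this section $A$ and all implied constants depend only on $\ul r$, and $A$ may change from line to line. We work in a single factor until \S\ref{ssec:kron}. Write
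$$
\Omega(\alpha,\beta):=\prod_{l,l'}(1-\alpha_l\beta_{l'})^{-1}=\sum_\mu\Sch_\mu(\alpha)\Sch_\mu(\beta),
$$
where the sum is over partitions with at most $p$ parts. Thus $\Omega(\alpha,\beta)=L(C+\tfrac12,\pi\times\pi')$.

\subsection{Functions on $\GL_p(F)\times F^p$}

For a function $E(a,\xi)$ put
$$
\langle E\rangle_{e_1,e_2}:=\int_{U_p(F)\backslash\GL_p(F)}\int_{\GL_p(F)}W_{e_1,e_2}(g'a)W'(g')E(a,\ee_pg')|\det g'|^{C+1/2}\,da\,dg'.
$$
We produce invariant functions $E$ by applying two commuting Hecke algebras to $\one_{K_p\times\OO^p}$. This is the bimodule studied in \cite{FGT}, but we need only the elementary facts proved below.

Let $\gamma=(\gamma_1,\dots,\gamma_p)$ be indeterminates, and regard $\beta$ as a tuple of indeterminates as well. Let $\mathcal Q_n$ be the space of polynomials in $\gamma^{-1}$ and $\beta$ that are symmetric in each set of variables and homogeneous of total degree $n$. Write $\Phi\mapsto\widehat\Phi$ for the Satake isomorphism. For $Q=\widehat\Phi_1(\gamma)\widehat\Phi_2(\beta)$ define
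$$
E_Q(a,\xi):=\int_{\GL_p(F)}\Phi_1(xa)\Phi_2(x)\one_{\OO^p}(\xi x^{-1})\,dx,
$$
and extend linearly to $\mathcal Q_n$. The function $E_Q$ is invariant under $K_p\times K_p$. Let $\norm Q$ be the supremum of $|Q|$ on the torus $|\gamma_l|=1$, $|\beta_l|=q^{-1/2}$. Let $\Lambda_{e_1,e_2}$ be the linear map sending $\Sch_\mu(\gamma)$ to $\Sch_{(\mu,e_1,e_2)}(\alpha)$; we apply it coefficientwise to power series in $\beta$.

\begin{lem}\label{lem:E}
Let $Q\in\mathcal Q_n$.
\begin{enumerate}
\item[(i)] If $E_Q(a,\xi)\neq0$, then $\xi\in\OO^p$, $\ord\det a=-n$ and $\varpi^na\in M_p(\OO)$.
\item[(ii)] For $\re C$ large, $\langle E_Q\rangle_{e_1,e_2}=\Lambda_{e_1,e_2}(Q\,\Omega(\gamma,\beta))$.
\item[(iii)] For $\xi\neq0$, one has $|E_Q(a,\xi)|\ll\norm Q\max(\norm\xi,q^{-n})^{-p/2}\,\Xi'(a,\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\widehat\Phi$ is a homogeneous polynomial of degree $n'$, then $\Phi$ is supported on integral matrices whose determinant has valuation $n'$ \cite[Chapter V]{Mac}. So $x$ and $(xa)^{-1}$ are integral in the integral defining $E_Q$. Hence $a^{-1}$ is integral and its determinant has valuation $n$, which gives (i). It also follows that $E_Q(a,\xi)$ does not depend on $\xi$ when $\xi\in\varpi^n\OO^p$.

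For (ii), attach to any right $K_p$-invariant $\psi$-Whittaker function $\mathcal W$ the linear form $\Lambda_{\mathcal W}:\Sch_\mu\mapsto(\delta_{B_p}^{-1/2}\mathcal W)(\varpi^\mu)$. Write $\Phi\mathcal W$ for the action of $\Phi$ by right translation. Then
$$
\Lambda_{\Phi\mathcal W}(\Sch_\mu)=\Lambda_{\mathcal W}(\widehat\Phi\,\Sch_\mu).
$$
Indeed, both sides are fixed finite linear combinations of values of $\mathcal W$. They agree for every spherical Whittaker function by Shintani's formula, and Schur polynomials are linearly independent. Now substitute $(g',a)\mapsto(g'x,x^{-1}a)$ in $\langle E_Q\rangle_{e_1,e_2}$. The result is
$$
\widehat\Phi_2(\beta)\int(\Phi_1W_{e_1,e_2})(g')W'(g')\one_{\OO^p}(\ee_pg')|\det g'|^{C+1/2}\,dg'
=\widehat\Phi_2(\beta)\sum_\mu\Lambda_{e_1,e_2}(\widehat\Phi_1\Sch_\mu)\Sch_\mu(\beta),
$$
where the sum is over partitions. This proves (ii).

For (iii), consider the two commuting unitary actions of $\GL_p(F)$ on $L^2(\GL_p(F)\times F^p)$ that come from $(a,\xi)\mapsto(ax^{-1},\xi)$ and $(a,\xi)\mapsto(xa,\xi x^{-1})$. The second carries the factor $|\det x|^{-1/2}$. Each is a multiple of the regular representation, as one sees for the second by using the coordinates $(a,\xi a)$. So the joint spectrum of the two Hecke algebras consists of pairs of tempered Satake parameters. The function $E_Q$ is obtained from the unit vector $\one_{K_p\times\OO^p}$ by applying a sum of operators $\Phi_1\otimes|\det|^{1/2}\Phi_2$. The spectral theorem therefore gives
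\begin{align}\label{L2}
\norm{E_Q}_2\leq\norm Q.
\end{align}

Since $E_Q$ is constant on $(K_p\times K_p)$-orbits and does not depend on $\xi\in\varpi^n\OO^p$, it remains to show that the orbit of $(a,\xi)$ has volume $\gg\norm\xi^p\,\Xi'(a,\xi)^{-2}$. We may assume that $\xi\in F^\times\ee_p$ and $a=\begin{psmatrix}a_0&*\\&1\end{psmatrix}$. The volume is then
$$
(1-q^{-p})\norm\xi^p\,[\mathcal P_p(\OO):\mathcal P_p(\OO)\cap aK_pa^{-1}].
$$
Let $\mathfrak p$ be the lattice of integral matrices with last row zero. The group $\mathcal P_p(\OO)$ has additive measure $\gg1$ in $1+\mathfrak p$, and its intersection with $aK_pa^{-1}$ lies in $1+(\mathfrak p\cap a\mathfrak pa^{-1})$. Let $\varpi^{\kappa_l}$ and $\varpi^{\lambda_{l'}}$ be the elementary divisors of $a_0$ and $a$. Conjugation by $a$ acts on the first $p-1$ rows by $Y\mapsto a_0Ya^{-1}$. Hence the index above is $\gg$
$$
[\mathfrak p:\mathfrak p\cap a\mathfrak pa^{-1}]=q^{\sum_{l,l'}(\kappa_l-\lambda_{l'})^+}=|\det a_0|^{-1/2}q^{\frac12\sum_{l,l'}|\kappa_l-\lambda_{l'}|}.
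$$
We claim that
$$
\sum_{l,l'}|\kappa_l-\lambda_{l'}|\geq\sum_{l<l'}|\kappa_l-\kappa_{l'}|+\sum_{l<l'}|\lambda_l-\lambda_{l'}|.
$$
Suppose that a real number is exceeded by $n_1$ of the $\lambda$'s and by $n_2$ of the $\kappa$'s. The number of pairs it separates on the left, minus the number it separates on the right, is $(n_1-n_2)(n_1-n_2-1)\geq0$. Integrating over $\RR$ proves the claim.

Finally, $\Xi_p(a)\geq q^{-\frac12\sum_{l<l'}|\lambda_l-\lambda_{l'}|}$, because the torus part of the Iwasawa decomposition of $ka$ lies in the convex hull of the permutations of $\lambda$ for every $k\in K_p$. The analogous bound holds for $\Xi_{p-1}(a_0)$. This proves (iii).
\end{proof}

\subsection{An identity for Schur polynomials}

For a partition $\nu$ with at most $r$ parts, define $Q_{\nu,e_1,e_2}$ by
\begin{align}\label{Q:def}
\sum_{e_1,e_2}Q_{\nu,e_1,e_2}z_1^{e_1}z_2^{e_2}:=\Sch_\nu(\gamma^{-1},z_1^{-1},z_2^{-1})\Big(1-\frac{z_2}{z_1}\Big)\prod_{l=1}^p\frac{(1-z_1/\gamma_l)(1-z_2/\gamma_l)}{(1-z_1\beta_l)(1-z_2\beta_l)},
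\end{align}
where the denominators are expanded as geometric series. We write $\nu+j\ee_1$ for the result of adding $j$ to the first part of $\nu$.

\begin{lem}\label{lem:Q}
The polynomials $Q_{\nu,e_1,e_2}$ have the following properties.
\begin{enumerate}
\item[(i)] $Q_{\nu,e_1,e_2}$ lies in $\mathcal Q_{|\nu|+e_1+e_2}$, it vanishes for $e_2<-\nu_1$, and $\norm{Q_{\nu,e_1,e_2}}\ll(1+|\nu|)^A$.
\item[(ii)] If $e_2\leq-\nu_2$, then $Q_{\nu+\ee_1,e_1,e_2-1}=Q_{\nu,e_1,e_2}$.
\item[(iii)] For every integer $n\geq\nu_2$,
$$
\sum_{-n\leq e_1\leq0}\ \sum_{-\nu_1\leq e_2\leq e_1}\Lambda_{e_1,e_2}\big(Q_{\nu,e_1,e_2}\Omega(\gamma,\beta)\big)=\Sch_\nu(\alpha^{-1})\Omega(\alpha,\beta).
$$
\end{enumerate}
\end{lem}

\begin{proof}
The first two assertions of (i) follow by counting degrees. The third is Cauchy's estimate on $|z_1|=|z_2|=1$.

Put $\zeta:=(\gamma^{-1},z_1^{-1})$. Expand the alternant defining $\Sch_\nu$ along the column of the variable $z_2^{-1}$. This gives
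$$
\Sch_\nu(\zeta,z_2^{-1})\prod_{l=1}^{r-1}(1-z_2\zeta_l)=z_2^{-\nu_1}\Sch_{(\nu_2,\dots,\nu_r)}(\zeta)+(\text{terms of degree}>-\nu_2\text{ in }z_2).
$$
The remaining factors of \eqref{Q:def} form a power series in $z_2$ that is independent of $\nu$. This proves (ii).

For dominant $\lambda$, the coefficient of $\Sch_\lambda$ in a symmetric Laurent polynomial $\Theta(\alpha)$ is the coefficient of $\alpha^\lambda$ in $\Theta(\alpha)\prod_{l<l'}(1-\alpha_{l'}/\alpha_l)$. Apply this once in the variables $(\gamma,z_1,z_2)$ and once in the variables $\gamma$. It shows that, for $e_1\geq e_2$, the summand in (iii) is the part of the Schur expansion of $\Sch_\nu(\alpha^{-1})\Omega(\alpha,\beta)$ with $(\lambda_{r-1},\lambda_r)=(e_1,e_2)$. By the Littlewood--Richardson rule, every constituent $\Sch_\lambda(\alpha)$ of $\Sch_\nu(\alpha^{-1})\Sch_\mu(\alpha)$ satisfies $-\nu_{r+1-l}\leq\lambda_l\leq\mu_l$. Since $\mu$ has at most $r-2$ parts, we get $-\nu_2\leq\lambda_{r-1}\leq0$ and $\lambda_r\geq-\nu_1$. Thus the sum in (iii) accounts for every constituent.
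\end{proof}

\subsection{Single factor computation}\label{ssec:single}

To a partition $\nu$ with at most $r$ parts we attach the integers
$$
\bar n:=|\nu|-\nu_1,\qquad n:=\min(\bar n,\lfloor|\nu|/2\rfloor),\qquad j_0:=|\nu|-2n,\qquad j_1:=\min(j_0,\bar n-n).
$$
They satisfy $\nu_2\leq n\leq\bar n\leq(r-1)n$ and $j_0\geq j_1\geq0$. If $n=\bar n$, then $j_1=0$. If $n<\bar n$, then $j_1=j_0\leq1$. For $j\geq j_1$ put $\nu^{(j)}:=\nu+(j-j_0)\ee_1$. In both cases this is a partition. It has size $j+2n$ and first part $j+2n-\bar n$.

Let $t\in\ZZ^2$ satisfy $0\leq t_1\leq n$ and $t_2\geq\bar n-n$. For $j\in\ZZ$ put
$$
Q_{t,j}:=\begin{cases}Q_{\nu^{(j)},\,t_1-n,\,t_2-n-j}&\text{if }j\geq\max(j_1,t_2-t_1),\\0&\text{otherwise.}\end{cases}
$$
Then $Q_{t,j}\in\mathcal Q_{|t|}$. If $j\geq t_2$, we are in the first case and $t_2-n-j\leq-\nu_2$. So Lemma \ref{lem:Q}(ii) gives
\begin{align}\label{const}
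Q_{t,j}=Q_{t,t_2}\qquad\text{for all }j\geq t_2.
\end{align}
Define
\begin{align}\label{phi}
\phi_{\nu,t}(a,\xi,y):=q^{np/2}\one_{\OO^p}(\varpi^{-t_1}\xi a)\sum_{j=(t_2-t_1)^+}^{t_2}E_{Q_{t,j}-Q_{t,j-1}}(a,\varpi^{-n}\xi)\,q^{-j}\one_\OO(\varpi^jy),
\end{align}
and put $\phi_{\nu,t}:=0$ for all other $t$. Set
$$
\widehat\phi_{\nu,t}(a,\xi,j):=\int_F\phi_{\nu,t}(a,\xi,y)\psi(\varpi^jy)\,dy,\qquad I_\nu(j):=\sum_t\big\langle\widehat\phi_{\nu,t}(\cdot,\cdot,j)\big\rangle_{t_1,t_2-j}.
$$

\begin{prop}\label{prop:single}
The family $\phi_\nu$ is admissible. On its support, \eqref{integral} holds and $\ord\xi\geq n$. Moreover:
\begin{enumerate}
\item[(i)] $I_\nu(j)=0$ for $j<j_1$, and $I_\nu(j)=q^{-npC}\,\Sch_{\nu^{(j)}}(\alpha^{-1})\,\Omega(\alpha,\beta)$ for $j\geq j_1$.
\item[(ii)] On the support, with $\mathsf h:=|t|+\ord\xi$ and $d$ as in \eqref{standard},
$$
q^{(t_2-t_1)/2}|\phi_{\nu,t}(a,\xi,y)|\ll(1+\mathsf h)^Aq^{-(\mathsf h-5n)^+/4}\,\norm\xi^{-p/2}\,\Xi'(a,\xi)\,q^{(t_2-t_1)/4}\,\Xi_2(d)^{1/2}.
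$$
\item[(iii)] $\sum_t\int|\phi_{\nu,t}|^2\,da\,d\xi\,dy\ll(1+n)^A$.
\item[(iv)] $\phi_{\nu,0}(I,\xi,0)$ equals $q^{np/2}\one_{\OO^p}(\varpi^{-n}\xi)$ if $\nu$ has at most two parts, and is zero otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Admissibility holds because $j\geq(t_2-t_1)^+$ in \eqref{phi}. The assertion on supports follows from Lemma \ref{lem:E}(i) and the bound $j\leq t_2$.

By \eqref{const} the sum in \eqref{phi} telescopes after the Fourier transform. For every $j\in\ZZ$ we obtain
$$
\widehat\phi_{\nu,t}(a,\xi,j)=q^{np/2}\one_{\OO^p}(\varpi^{-t_1}\xi a)E_{Q_{t,j}}(a,\varpi^{-n}\xi).
$$
The indicator function does not affect $I_\nu(j)$, by the support property of $W_{t_1,t_2-j}$. Substituting $g'\mapsto\varpi^ng'$ gives
$$
I_\nu(j)=(q^{p/2}\det\alpha\det\beta)^n\sum_t\langle E_{Q_{t,j}}\rangle_{t_1-n,\,t_2-n-j}.
$$
This is zero for $j<j_1$. For $j\geq j_1$, put $(e_1,e_2)=(t_1-n,t_2-n-j)$. The conditions on $t$ become $-n\leq e_1\leq0$ and $-\nu_1^{(j)}\leq e_2\leq e_1$. Now (i) follows from Lemma \ref{lem:E}(ii), Lemma \ref{lem:Q}(iii) and \eqref{relation}.

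The polynomials in \eqref{phi} have norm $\ll(1+t_2+n)^A$. On the support of the $j$th term we have
$$
\Xi_2(d)\geq\frac{q^{(t_2-t_1)/2}}{\max(1,|y|,q^{t_2-t_1})}\geq q^{(t_2-t_1)/2-j}.
$$
So Lemma \ref{lem:E}(iii) gives the bound in (ii) with $(\mathsf h-5n)^+/4$ replaced by
$$
\rho:=\tfrac12(t_2-t_1)^++\tfrac12(\ord\xi-n-|t|)^+.
$$
Since $t_1\leq n$, we have $|t|\leq2n+(t_2-t_1)^+$. Therefore
$$
\mathsf h\leq n+2|t|+(\ord\xi-n-|t|)^+\leq5n+4\rho,
$$
which proves (ii).

By \eqref{L2}, $\norm{\phi_{\nu,t}}_2\ll(1+t_2+n)^Aq^{-(t_2-t_1)^+/2}$. Summing the squares over $t$ gives (iii).

Finally, $t=0$ occurs only if $n=\bar n$, which is always the case when $\nu_3=0$. Then $\nu^{(0)}=(n,\nu_2,\nu_3,\dots)$. The constant $Q_{0,0}$ is the coefficient of $(z_1z_2)^{-n}$ in $\Sch_{\nu^{(0)}}(0,\dots,0,z_1^{-1},z_2^{-1})(1-z_2/z_1)$. It is $1$ if $\nu_3=0$ and $0$ otherwise. This proves (iv).
\end{proof}

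\subsection{Kronecker coefficients}\label{ssec:kron}

We return to $J$ factors, and put $V_i:=\CC^{r_i}$. Let $\ell\geq0$, and let $\ul\nu=(\nu_i)$ be a tuple of partitions such that $\nu_i$ has at most $r_i$ parts and $k_i:=|\nu_i|-\ell\geq0$. Let $\mathsf m(\ell,\ul\nu)$ be the multiplicity of the irreducible representation of $\prod_i\GL(V_i)$ with highest weight $\ul\nu$ in
$$
\Sym^\ell(V_1\otimes\dots\otimes V_J)\otimes\Sym^{k_1}(V_1)\otimes\dots\otimes\Sym^{k_J}(V_J).
$$
For all other arguments put $\mathsf m:=0$. When $J=3$ and $k=0$, these are the Kronecker coefficients. Write $\ul\nu+j\ee_1:=(\nu_i+j\ee_1)_i$, and define
$$
\Delta(\ell,\ul\nu):=\mathsf m(\ell,\ul\nu)-\mathsf m(\ell-1,\ul\nu-\ee_1).
$$
Expanding the $L$-factors and telescoping, we obtain
\begin{align}\label{tails}
L(s+\tfrac12,\pi^\vee,\otimes^J)\prod_iL(s_i+\tfrac12,\pi_i^\vee)=\sum_{\ell,\ul\nu}\Delta(\ell,\ul\nu)\sum_{j\geq0}T^{\ell+j}\prod_iT_i^{k_i}\Sch_{\nu_i+j\ee_1}(\alpha_i^{-1}).
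\end{align}
Let $\bar n_i,n_i,j_{0i},j_{1i}$ be the integers attached to $\nu_i$ in \S\ref{ssec:single}.

For Kronecker coefficients the next lemma is known. It combines Brion's monotonicity theorem \cite{Brion} with the stability theorem and the triangle inequality of Murnaghan and Littlewood \cite{Mur,Lit}; see \cite{BOR} for sharper stable ranges. The usual argument with highest weight vectors applies in our generality, and we include it.

\begin{lem}\label{lem:kron}
One has $0\leq\Delta\leq\mathsf m$. If $\Delta(\ell,\ul\nu)\neq0$, then
$$
\ell\leq\sum_i\bar n_i\qquad\text{and}\qquad\bar n_i\leq k_i+\sum_{i'\neq i}\bar n_{i'}\quad\text{for every }i.
$$
\end{lem}

\begin{proof}
The number $\mathsf m(\ell,\ul\nu)$ is the dimension of a space of highest weight vectors. These are polynomials of degree $\ell$ in the basis vectors $\ee_{l_1}\otimes\dots\otimes\ee_{l_J}$, and of degree $k_i$ in the basis vectors of $V_i$. Multiplication by $\ee_1^{\otimes J}$ embeds the space for $(\ell-1,\ul\nu-\ee_1)$ in the space for $(\ell,\ul\nu)$. Hence $\Delta\geq0$.

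In a monomial of weight $\ul\nu$, exactly $\bar n_i$ of the indices belonging to $V_i$ differ from $1$. If $\ell>\sum_i\bar n_i$, every such monomial is divisible by $\ee_1^{\otimes J}$. The embedding is then surjective, and $\Delta=0$.

Fix $i$ and put $V':=\CC\oplus\bigotimes_{i'\neq i}V_{i'}$. By the Cauchy decomposition of $\Sym(V_i\otimes V')$, a highest weight vector lies in
$$
\Sch_{\nu_i}(V_i)\otimes\Sch_{\nu_i}(V')\otimes\Sym\Big(\bigoplus_{i'\neq i}V_{i'}\Big),
$$
where $\Sch_{\nu_i}$ now denotes the Schur functor. Every weight of $\GL(V')$ on $\Sch_{\nu_i}(V')$ has entries at most $\nu_{i1}$. So in a monomial that occurs, at most $\nu_{i1}$ of the $\ell$ tensors have index $1$ in every position $i'\neq i$. There are at most $\sum_{i'\neq i}\bar n_{i'}$ other tensors. Thus $\ell\leq\nu_{i1}+\sum_{i'\neq i}\bar n_{i'}$. Since $\nu_{i1}=\ell+k_i-\bar n_i$, the last inequality follows.
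\end{proof}

For $(\ell,\ul\nu)$ with $\Delta(\ell,\ul\nu)\neq0$, put
$$
\ell':=\ell-|n|,\qquad\ell^-:=(-\ell')^+,\qquad k_i':=k_i-n_i+\sum_{i'\neq i}n_{i'}.
$$
Then
\begin{align}\label{kprime}
\ell'+k_i'=j_{0i}\geq0,\qquad|k'|=|k|+(J-2)|n|.
\end{align}

\begin{lem}\label{lem:kprime}
One has $k_i'\geq\ell^-\geq0$ for all $i$. For given $k'$, the sum of $\Delta(\ell,\ul\nu)$ over the pairs that give rise to $k'$ is $\ll(1+|k'|)^A$.
\end{lem}

\begin{proof}
By \eqref{kprime}, the first assertion reduces to $k_i'\geq0$. If $n_{i'}=\bar n_{i'}$ for all $i'\neq i$, this follows from Lemma \ref{lem:kron}. Otherwise $n_{i'}\geq\lfloor\ell/2\rfloor$ for some $i'\neq i$, while $n_i\leq\lfloor(\ell+k_i)/2\rfloor\leq\lfloor\ell/2\rfloor+k_i$.

Next, $\ell\leq\sum_i\bar n_i\ll|n|$, so $\ell+|k|\ll|k'|$. The sum in question is therefore at most the dimension of the space of polynomials of degree $O(|k'|)$ in a fixed number of variables.
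\end{proof}

\subsection{The basic function}

Define $b$, in the notation of \eqref{ft}, by
\begin{align}\label{b:def}
b_t(a,\xi,y,c,w):=\sum_{\ell,\ul\nu}\Delta(\ell,\ul\nu)\,q^{(J-3)|n|/2+\ell^-}\,\one_\OO(\varpi^{-\ell^-}w)\prod_i\one_{\OO^\times}(\varpi^{-k_i'}c_i)\,\phi_{\nu_i,t_i}(a_i,\xi_i,y_i).
\end{align}
By Lemma \ref{lem:kprime} the sum is finite for each $c$. The inequalities $k_i'\geq\ell^-$ show that the function of $(c,w)$ in each term has the invariance required in Lemma \ref{lem:section}. So each term, and hence $b$, is a $K$-invariant section.

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{prop:single} and Lemma \ref{lem:kprime}, every term is supported in $X(\OO)$. If $k'=0$, then $k=n=0$ and $\ell=0$. Hence $b(x_0)=1$ by Proposition \ref{prop:single}(iv).

\emph{Pointwise bounds.} Let $x\in X(\OO)$ be a standard point. Only terms with $k_i'=\ord c_i$ contribute at $x$. Put $\mathsf h_i:=|t_i|+\ord\xi_i$ and $R:=(\sum_i\mathsf h_i-5|k'|)^+$, so that $\hgt(x)\leq6|k'|+R$. Since $|n|\leq|k'|$, we have $\sum_i(\mathsf h_i-5n_i)^+\geq R$. Compare Proposition \ref{prop:single}(ii) with \eqref{Xi} and use Lemma \ref{lem:kprime}. The sum of the absolute values of the terms of $b(x)$ is then
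\begin{align}\label{bound}
\ll(1+\hgt(x))^A\,\Xi(x)\,q^{-R/4}\max q^{(J-3)|n|/2+\ell^--|k'|/2},
\end{align}
where the maximum is over the contributing terms. We have $\Xi\leq q^{A\hgt}$. So \eqref{bound} is at most $q^{A\hgt(x)}$ when $\hgt(x)\geq1$, after enlarging $A$. This is the bound in (a).

If $J=3$, then $\ell^-\leq\min_ik_i'\leq|k'|/3$. The power of $q$ in \eqref{bound} is then at most
$$
q^{-R/4-|k'|/6}\leq q^{-\hgt(x)/36}.
$$
Since $q\geq2$, the polynomial factor is absorbed on replacing $36$ by $40$. This proves (c).

\emph{Square integrability.} Up to a constant, $\norm f_2^2=\sum_t\int|f_t|^2\,da\,d\xi\,dy\,dc\,dw$. By Proposition \ref{prop:single}(iii) and \eqref{kprime}, the norm of the term of index $(\ell,\ul\nu)$ is
$$
\ll\Delta(\ell,\ul\nu)(1+|n|)^Aq^{((J-3)|n|+\ell^--|k'|)/2}=\Delta(\ell,\ul\nu)(1+|n|)^Aq^{-(|k|+\min(\ell,|n|))/2}.
$$
We have $\min(\ell,|n|)\gg\ell$ and $|k'|\ll\ell+|k|$. So these norms are summable by Lemma \ref{lem:kprime}, which completes the proof of (a).

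\emph{The zeta integral.} By \eqref{bound} and the proof of Lemma \ref{lem:unr:conv}, we may integrate \eqref{b:def} term by term. By Lemma \ref{lem:formula}, the term of index $(\ell,\ul\nu)$ contributes $\Delta(\ell,\ul\nu)$ times
\begin{align}\label{oneterm}
q^{(J-3)|n|/2}\sum_{l\geq-\ell^-}T^l\prod_iT_i^{k_i'}I_{\nu_i}(l+k_i').
\end{align}
By Proposition \ref{prop:single}(i) we may also impose $l+k_i'\geq j_{1i}$ for all $i$. We claim that the conditions on $l$ together say exactly that $l\geq\ell'$. They hold when $l\geq\ell'$, because $\ell'+k_i'=j_{0i}\geq j_{1i}$. Conversely, if $\ell'\leq0$, then $-\ell^-=\ell'$. If $\ell'>0$, then $|n|<\ell\leq\sum_i\bar n_i$ by Lemma \ref{lem:kron}, so $n_i<\bar n_i$ for some $i$. For this $i$ we have $j_{1i}=j_{0i}=\ell'+k_i'$. The claim follows.

Write $l=\ell'+j$. Then $\nu_i^{(l+k_i')}=\nu_i+j\ee_1$. By \eqref{relation},
$$
q^{(J-3)|n|/2}\,T^{\ell'}\prod_iT_i^{k_i'}q^{-n_ip_iC_i}=T^\ell\prod_iT_i^{k_i}.
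$$
Hence \eqref{oneterm} equals
$$
\prod_i\Omega(\alpha_i,\beta_i)\cdot\sum_{j\geq0}T^{\ell+j}\prod_iT_i^{k_i}\Sch_{\nu_i+j\ee_1}(\alpha_i^{-1}).
$$
Summing over $(\ell,\ul\nu)$ and using \eqref{tails} proves (b).
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Put $f':=f-b$, so that the zeta integral of $f'$ vanishes for tempered data. By Lemmas \ref{lem:formula} and \ref{lem:unr:conv}, this integral is an absolutely convergent series in the functions
\begin{align}\label{characters}
T^\ell\prod_iT_i^{k_i}\,\Sch_{(\mu_i,\,t_{i1},\,t_{i2}-\ell-k_i)}(\alpha_i)\,\Sch_{\mu_i'}(\beta_i),
\end{align}
and only terms with all $t_{i1},t_{i2}\geq0$ occur. Fix the real parts of $\ul s$ and $s$. The convergence is then uniform in the tempered data. After rescaling, $(\alpha,\beta,T,T_1,\dots,T_J)$ runs over the conjugacy classes of a closed subgroup of $\prod_i(\mathrm U(r_i)\times\mathrm U(p_i))\times\mathrm U(1)^{J+1}$. By \eqref{relation}, this subgroup is the common kernel of the characters
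$$
\chi_i:=\det\alpha_i\det\beta_i\,(TT_i)^{-1}\prod_{i'\neq i}T_{i'}.
$$
It contains the derived group. So the nonzero functions \eqref{characters} restrict to irreducible characters, and two of them are orthogonal unless their ratio is a monomial in the $\chi_i$. Multiplication by $\chi_i$ adds $(1,-1)$ to $t_i$ and fixes the other $t_{i'}$. Hence a term with $t=0$ is orthogonal to every other term that occurs, and its coefficient vanishes.

When $t=0$, \eqref{integral} says that $a\in K_{\ul p}$ and $y\in\OO^J$. Put $\Phi(w):=f'_0(I,\xi,0,\varpi^k,w)$. By \eqref{Baction},
$$
f_0'(I,\xi,y,\varpi^k,w)=\Phi\Big(w+\sum_i\varpi^{k_i}y_i\Big),
$$
and $\Phi$ is invariant under units and under translation by each $\varpi^{k_i}\OO$. The vanishing of the coefficients says that $\int\Phi(w)\psi(\varpi^\ell w)\,dw=0$ whenever $\xi$ is integral and $\ell+k_i\geq0$ for all $i$. For the remaining $\ell$ this integral vanishes by translation invariance. So $\Phi=0$, which proves the first assertion.

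Let $J\geq4$. Take $\ell=2$, $\nu_i=(1,1)$ for $i\leq4$, and $\nu_i=(2)$ for $i>4$. Then $\Delta(\ell,\ul\nu)=1$, $|n|=4$, $\ell^-=2$ and $|k'|=4J-8$. Let $x$ be the standard point with $a=I$, $d=I$, $\xi_i=\varpi^{n_i}\ee_{p_i}$, $c=\varpi^{k'}$ and $w=0$. Its height is $4J-4$. By Proposition \ref{prop:single}(iv), all terms of $b(x)$ are nonnegative, and the chosen term equals
$$
q^{(J-3)|n|/2+\ell^--|k'|/2}\,\Xi(x)=\Xi(x).
$$
Hence $f(x)=b(x)\geq\Xi(x)$.
\end{proof}

\section{Convergence in a cone}\label{sec:conv}

Now $F$ is a number field and $f$ is as in Theorem \ref{thm:global}. The support of $f$ lies in a compact set $\mathcal C\subset X(\A_F)$. Let $\norm g$ be an adelic height on $G(\A_F)$.

\begin{lem}\label{lem:growth}
There is an $A$, depending only on $\ul r$, $F$ and the choice of height, such that
$$
\sum_{x\in X^\circ(F)}|\mathcal R_u(g)f(x)|\ll_f\norm g^A.
$$
\end{lem}

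\begin{proof}
The variety $X$ lies in a representation of $G$, so $\mathcal Cg^{-1}$ contains $\ll\norm g^A$ rational points. By Theorem \ref{thm:local}(a), it remains to bound $\prod_{v\notin S}q_v^{\hgt_v(xg)}$ for each such point $x\in X^\circ(F)$.

For $x=(g_0,m,\vv)$, view $\vv$ as a $2\times2^{J-1}$ matrix by singling out the $i$th factor, and let $\wedge_i^2\vv$ be its vector of $2\times2$ minors. Put
$$
\mathfrak q(x):=\bigotimes_i(\ee_{r_i-1}g_{0i}\wedge\ee_{r_i}g_{0i})\otimes m_i\otimes\wedge_i^2\vv.
$$
This is an equivariant map to a representation of $G$. At a standard point its norm is $\prod_iq^{-|t_i|}\norm{\xi_i}\,|c_i|\max_{i'\neq i}|c_{i'}|$. So $\mathfrak q$ does not vanish on $X^\circ$, and $q_v^{\hgt_v}\leq\norm{\mathfrak q}_v^{-1}$ on $X(\OO_v)$.

The product formula gives $\prod_v\norm{\mathfrak q(x)}_v\geq1$, and hence $\prod_v\norm{\mathfrak q(xg)}_v\gg\norm g^{-A}$. The factors at $v\in S$ are bounded above because $xg\in\mathcal C$. Therefore $\prod_{v\notin S}q_v^{\hgt_v(xg)}\ll\norm g^A$.
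\end{proof}

\begin{prop}\label{prop:conv}
If $A_0$ is large, the sum and the integral defining $Z(\varphi,\varphi',f,\ul s,s)$ converge absolutely together in the cone \eqref{cone}.
\end{prop}

\begin{proof}
We may assume that $\ul s$ and $s$ are real, and we may integrate over a Siegel set. Embed $\RR_{>0}$ in $F_\infty^\times$ so as to preserve norms. Write $g_i^{(1)}=z_i\tilde g_i$ and $g_i'=z_i'\tilde g_i'$, where $z_i,z_i'\in\RR_{>0}$ and $\tilde g_i,\tilde g_i'$ have determinants of norm $1$. Put $\mathcal N:=2\prod_i\norm{\tilde g_i}\norm{\tilde g_i'}$. Since $\varphi$ and $\varphi'$ are cuspidal, $\varphi(g^{(1)})\varphi'(g')$ decays faster than any power of $\mathcal N$. Each $h_i$ is $\diag(e^{\kappa_i},e^{-\kappa_i})$ times an element of a fixed compact set, with $\kappa_i\geq-O(1)$. Put
$$
\rho_i:=-\log z_i-\kappa_i,\qquad\sigma_i:=\sum_{i'\neq i}\kappa_{i'}-\kappa_i-\log|\tau|.
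$$

Suppose that $xg\in\mathcal C$ for some $x=(g_0,m,\vv)\in X^\circ(F)$. We apply the product formula three times.
\begin{itemize}
\item The determinant of $g_{0i}$ gives $p_i\log z_i'=r_i\log z_i+O(1)$.
\item The last row of $g_{0i}$ is a nonzero rational vector, and it is bounded after multiplication by $e^{\kappa_i}z_i\tilde g_i$. Hence $\rho_i\geq-O(\log\mathcal N)$.
\item Since $\wedge_i^2\vv\neq0$, some coordinate of $\vv$ with $\ee_1$ in position $i$ is nonzero. Hence $\sigma_i\geq-O(1)$.
\end{itemize}
Using $u=\sum_i(s_i-s/J)$ and $2s_i-u=p_iC_i$, we compute
$$
-\log\eta_{\ul s,s}(g)=\sum_i\Big(\Big(s_i-\frac sJ\Big)\sigma_i+r_iC_i\rho_i+2\Big((r_i-1)C_i-\frac sJ\Big)\kappa_i\Big)+O_{\ul s,s}(1).
$$
In the cone, all three coefficients exceed $A_0$. Put $D:=\sum_i(|\sigma_i|+|\rho_i|+|\kappa_i|)$. Then
$$
\eta_{\ul s,s}(g)\ll_{\ul s,s}\mathcal N^{O_{\ul s,s}(1)}e^{-A_0D}.
$$
On the other hand $\norm g\ll(\mathcal Ne^D)^A$, with $A$ independent of $\ul s$, $s$ and $f$. The proposition now follows from Lemma \ref{lem:growth} and the decay in $\mathcal N$.
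\end{proof}

\section{Unfolding the global zeta integrals}\label{sec:unfold}

We identify $N$ with its image in $\GL_{\ul r}$. Let $\psi_N(n):=\psi(\sum_i(n_i)_{p_i,p_i+1})$. The function $g\mapsto\mathcal R_u(g)f(x_0)$ transforms on the left under $N(\A_F)$ by $\overline\psi_N$. It is left invariant under $G_{x_0}(F)$, $U_{\ul p}(\A_F)$ and $\widetilde Z(\A_F)$.

\begin{lem}\label{lem:fourier}
One has
$$
\int_{N(F)\backslash N(\A_F)}\varphi(ng)\overline\psi_N(n)\,dn=\sum_{m\in U_{\ul p}(F)\backslash M(F)}W_\psi^\varphi(m^{(1)}g).
$$
\end{lem}

\begin{proof}
Let $N'\leq\GL_{\ul r}$ be the product of the unipotent radicals of type $(p_i,1,1)$. Then $N$ is the kernel of the homomorphism $n\mapsto\sum_i(n_i)_{r_i-1,r_i}$ on $N'$. By Fourier expansion on $F\backslash\A_F$, the left side is the sum over $\lambda\in F$ of the Fourier coefficients of $\varphi$ along $N'$ for the characters
$$
n\longmapsto\psi\Big(\sum_i(n_i)_{p_i,p_i+1}+\lambda\sum_i(n_i)_{r_i-1,r_i}\Big).
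$$
For $\lambda=0$ the character is trivial on the last columns, so the coefficient vanishes by cuspidality. For $\lambda\neq0$ it is the coefficient for $\lambda=1$, evaluated at $\diag(I_{\ul p},1,\lambda^{-1})g$. By the Fourier expansion of Piatetski-Shapiro and Shalika (see \cite[Lectures 4 and 5]{Cog}), the coefficient for $\lambda=1$ is
\[
\sum_{\gamma\in U_{\ul p}(F)\backslash\mathcal P_{\ul p}(F)}W^\varphi_\psi(\diag(\gamma,1,1)g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Absolute convergence is Proposition \ref{prop:conv}. Since $X^\circ(F)=G_{x_0}(F)\backslash G(F)$, we have
$$
Z(\varphi,\varphi',f,\ul s,s)=\int_{G_{x_0}(F)\backslash G(\A_F)'}\mathcal R_u(g)f(x_0)\,\varphi(g^{(1)})\varphi'(g')\eta_{\ul s,s}(g)\,dg.
$$
Integrate first over $N(F)\backslash N(\A_F)$, apply Lemma \ref{lem:fourier}, and unfold the sum over $m$. This gives
$$
\int_{\widetilde Z(F)U_{\ul p}(F)N(\A_F)\backslash G(\A_F)'}\mathcal R_u(g)f(x_0)\,W^\varphi_\psi(g^{(1)})\varphi'(g')\eta_{\ul s,s}(g)\,dg.
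$$
The unfolding is justified because this integral converges absolutely. Indeed $\varphi'$ is bounded, and with $\varphi'$ replaced by $1$ the integral of the absolute value is a constant times a product of local integrals. That product converges by Lemma \ref{lem:ram}, Lemma \ref{lem:unr:conv} and Theorem \ref{thm:local}(a).

Integration over $U_{\ul p}(F)\backslash U_{\ul p}(\A_F)$ now replaces $\varphi'$ by $W^{\varphi'}_{\overline\psi}$. The integrand is invariant under $\widetilde Z(\A_F)$, the quotient $\widetilde Z(F)\backslash(\widetilde Z(\A_F)\cap G(\A_F)')$ is compact, and $G(\A_F)=\widetilde Z(\A_F)G(\A_F)'$. Therefore
$$
Z(\varphi,\varphi',f,\ul s,s)=c_0\prod_vZ(W_v,W_v',f_v,\ul s,s)
$$
for a constant $c_0>0$. Theorem \ref{thm:local}(b) evaluates the factors outside $S$, and Lemma \ref{lem:ram} gives the nonvanishing at the places in $S$.
\end{proof}

\end{document}
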